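\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,textcomp}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title[K-stability of the family \textnumero2.8]{K-stability of Fano threefolds in the family \textnumero2.8 via two flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
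We give a short proof of Liu's theorem that all smooth Fano threefolds in the family \textnumero2.8 are K-stable. It averages two linear inequalities, each read off from the barycenter of a polytope.
\end{abstract}

\maketitle

\section{Introduction}

The Calabi problem for Fano threefolds asks which members of the $105$ families of Iskovskikh, Mori and Mukai carry a K\"ahler--Einstein metric. By \cite{CDS15, Tia15}, these are the K-polystable ones. The book \cite{ACC+} answers the question for a general member of each family, and treating all smooth members usually takes a separate argument.

This note concerns the family \textnumero2.8, of Picard rank $2$ and degree $14$. Write $\pi\colon Y\to\bP^3$ for the blow-up of a point $p$, and $E$ for its exceptional divisor. The smooth members of the family are the double covers $\sigma\colon X\to Y$ whose branch divisor is a smooth surface $\oS\in|-K_Y|$. We give a new proof of the following result, obtained for general $X$ in \cite[Section 5.1]{ACC+} and for all $X$ by Liu \cite{Liu23}.

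\begin{thm}\label{thm:main}
If $X$ is a smooth Fano threefold in the family \textnumero2.8, then $X$ is K-stable. In particular, it carries a K\"ahler--Einstein metric.
\end{thm}

As in \cite{Liu23}, the theorem reduces to the K-stability of the pair $(Y,\frac12\oS)$. The difficulty is that $Y$ is K-unstable, so Dervan's theorem on cyclic covers \cite{Der16} does not apply. Liu distinguishes two subfamilies and degenerates $(Y,c\oS)$ in each, for a suitable $c<\frac12$. He treats one limit by a formula for stability thresholds of projective bundles and the other by a criterion for torus actions of complexity one. He then concludes by openness of K-semistability, the K-stability of $(Y,(1-\epsilon)\oS)$, and interpolation.

We use none of these steps. For every smooth $\oS$ and every divisorial valuation $v$ on $Y$, we prove directly that
\[
S_Y(v)\leq \frac{17}{14}A_Y(v)-\frac17 v(\oS)
\qquad\text{and}\qquad
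S_Y(v)\leq 7A_Y(v)-\frac{27}{4}v(\oS).
\]
This is done in Sections \ref{sec:E} and \ref{sec:S} respectively, using inversion of adjunction on smooth varieties and a count of lattice points. Seven times the first inequality plus the second gives the explicit bound $\delta(Y,\frac12\oS)\geq\frac{32}{31}$.

\begin{rem}
The technique of choosing a basis adapted to a flag and applying inversion of adjunction is due to Abban and Zhuang \cite{AZ22}. Fujita \cite[Theorem 11.15]{Fuj23} expressed the resulting bound on $\delta$ through the barycenter of an Okounkov body, and \cite{ACD+} applies the technique to other double covers of toric threefolds. Our Lemma \ref{lem:flag} is a form of the same estimate, and we include its proof. The point of this note is to keep the estimate as a linear inequality in $v$, instead of extracting a bound on $\delta$ from each flag. Two flags can then be combined even though neither suffices alone.
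\end{rem}

\subsection*{Notation.}
The ground field is $\bC$. A divisorial valuation means $v=\ord_G$ for a prime divisor $G$ over $Y$, and $A_Y(v)$ is its log discrepancy. With $N_m:=h^0(Y,-mK_Y)$, set
\[
S_m(v):=\max\ \frac{1}{mN_m}\sum_{i=1}^{N_m}v(s_i),
\qquad
S_Y(v):=\lim_{m\to\infty}S_m(v),
\]
where the maximum is over all bases $(s_i)$ of $H^0(Y,-mK_Y)$. By \cite[Section 3]{BJ20}, the limit exists and equals $\frac{1}{(-K_Y)^3}\int_0^\infty\vol(-K_Y-tG)\,dt$. Since $-K_Y-\frac12\oS\sim_{\bQ}\frac12(-K_Y)$, the stability threshold of the log Fano pair $(Y,\frac12\oS)$ is
\begin{equation}\label{eq:delta}
\delta(Y,\tfrac12\oS)=\inf_v\frac{A_Y(v)-\frac12v(\oS)}{\frac12S_Y(v)},
\end{equation}
where $v$ runs over the divisorial valuations.

By \emph{inversion of adjunction} we mean the following case of \cite[Theorem 5.50]{KM98}. Let $F$ be a smooth prime divisor on a smooth variety $V$, let $q\in F$, and let $\Delta$ be an effective $\bQ$-divisor with $F\not\subset\Supp\Delta$. If $(F,\Delta|_F)$ is log canonical near $q$, then so is $(V,F+\Delta)$.

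\section{The exceptional divisor}\label{sec:E}

Let $H:=\pi^*\cO_{\bP^3}(1)$ and $L:=2H-E$. Projection from $p$ gives a $\bP^1$-bundle $\phi\colon Y\to\bP^2$. The map $(\pi,\phi)$ embeds $Y$ in $\bP^3\times\bP^2$, and $L$ is the restriction of $\cO(1,1)$. Hence $L$ is very ample, and
\[
-K_Y\sim 2L,\qquad L^3=7,\qquad (-K_Y)^3=56.
\]
The surface $\oS$ is smooth and ample, so it is irreducible and different from $E$.

A \emph{flag} $q\in C\subset F$ consists of a closed point, a smooth irreducible curve and a smooth irreducible surface in $Y$. Given a flag and an effective $\bQ$-divisor $D$ on $Y$, write
\begin{equation}\label{eq:nu}
D=aF+D',\qquad D'|_F=bC+D'',\qquad c=\ord_q(D''|_C),
\end{equation}
with $F\not\subset\Supp D'$ and $C\not\subset\Supp D''$. The vector $\nu(D):=(a,b,c)\in\bQ_{\geq0}^3$ is additive in $D$, and $c\leq D''\cdot C$. We call a convex polytope $P\subset\bR^3$ \emph{adapted} to the flag if it has volume $\frac{56}{6}$ and contains $\nu(D)$ for every effective $D\sim_{\bQ}-K_Y$. Such a $P$ is the Okounkov body of $-K_Y$ in the sense of \cite{LM09}, but we do not need this fact. Lemma \ref{lem:flag} below bounds $S_Y$ in terms of the barycenter of $P$.

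\begin{prop}\label{prop:E}
Every divisorial valuation $v$ on $Y$ satisfies
\[
S_Y(v)\leq\frac{15}{14}A_Y(v)+\frac17v(E).
\]
\end{prop}

\begin{proof}
Pick a closed point $q$ in the center of $v$. If $q\in E$, let $F:=E$. Otherwise, let $F$ be the preimage of a plane that contains $\pi(q)$ and misses $p$. In both cases $F\cong\bP^2$ is a section of $\phi$. Let $C\subset F$ be a line through $q$.

Let $D\sim_{\bQ}-K_Y$ be effective, and decompose it as in \eqref{eq:nu}. Intersecting $D'$ with a general fiber of $\phi$ gives $2-a\geq0$. The divisor $D'|_F$ on $\bP^2$ has degree $t=2+a$ if $F=E$, and $t=4-a$ otherwise. Since $c\leq D''\cdot C=t-b$, the vector $\nu(D)$ lies in
\[
P:=\{(a,b,c)\in\bR^3_{\geq0}\mid a\leq2,\ b+c\leq t\}.
\]
In both cases $t$ ranges over $[2,4]$, and the corresponding slice of $P$ is a triangle with area $\frac{t^2}{2}$ and barycenter $b=c=\frac t3$. We have
\[
\vol(P)=\int_2^4\frac{t^2}{2}\,dt=\frac{56}{6},
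\qquad
\frac{1}{\vol(P)}\int_2^4t\cdot\frac{t^2}{2}\,dt=\frac{45}{14}.
\]
So $P$ is adapted. Its barycenter is $(\frac{17}{14},\frac{15}{14},\frac{15}{14})$ if $F=E$, and $(\frac{11}{14},\frac{15}{14},\frac{15}{14})$ otherwise. In the first case Lemma \ref{lem:flag} gives exactly the stated inequality. In the second it gives the stronger inequality $S_Y(v)\leq\frac{15}{14}A_Y(v)-\frac27v(F)$.
\end{proof}

\begin{lem}[cf.\ \cite{AZ22, Fuj23}]\label{lem:flag}
Let $P$ be a polytope adapted to a flag $q\in C\subset F$, with barycenter $(\bar a,\bar b,\bar c)$. If the center of a divisorial valuation $v$ contains $q$, then
\[
S_Y(v)\leq\bar a\,v(F)+\max\{\bar b,\bar c\}\,\bigl(A_Y(v)-v(F)\bigr).
\]
\end{lem}

\begin{proof}
We first show that every effective $\bQ$-divisor $D$ with $\nu(D)=(a,b,c)$ satisfies
\begin{equation}\label{eq:oneD}
v(D)\leq a\,v(F)+\max\{b,c\}\,\bigl(A_Y(v)-v(F)\bigr).
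\end{equation}
Take a rational number $\mu>\max\{b,c\}$ and work near $q$. The pair $(C,\frac1\mu D''|_C)$ is log canonical because $c<\mu$. By inversion of adjunction, $(F,C+\frac1\mu D'')$ is log canonical. As $b<\mu$, so is $(F,\frac1\mu D'|_F)$. By inversion of adjunction again, $(Y,F+\frac1\mu D')$ is log canonical. Since the center of $v$ contains $q$, we get $v(D')\leq\mu(A_Y(v)-v(F))$. Letting $\mu$ decrease to $\max\{b,c\}$ proves \eqref{eq:oneD}.

It now suffices to find effective $\bQ$-divisors $D_m$ with $v(D_m)\to S_Y(v)$ and $\nu(D_m)\to(\bar a,\bar b,\bar c)$. For a nonzero $s\in H^0(Y,-mK_Y)$, the vector $\nu(s):=\nu(\operatorname{div}s)$ lies in the finite set $mP\cap\bZ^3$. Choose local coordinates $z_1,z_2,z_3$ at $q$ with $F=(z_1=0)$ and $C=(z_1=z_2=0)$, and trivialize $-mK_Y$ near $q$. Then $\nu(s)$ is the lexicographically smallest exponent in the power series of $s$.

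Start with a basis $(s_i)$ that attains $S_m(v)$. Suppose that $\nu(s_i)=\nu(s_j)$ for some $i\neq j$, labeled so that $v(s_i)\leq v(s_j)$. Replace $s_i$ by $s_i-\lambda s_j$, where $\lambda\in\bC$ is chosen to cancel the lowest term. This increases $\nu(s_i)$ lexicographically and does not decrease $v(s_i)$. After finitely many such steps we reach a basis that still attains $S_m(v)$ and whose vectors $\nu(s_i)$ are distinct. Put
\[
D_m:=\frac{1}{mN_m}\sum_{i=1}^{N_m}\operatorname{div}s_i.
\]
Then $v(D_m)=S_m(v)\to S_Y(v)$, and $\nu(D_m)$ is the average of $N_m$ distinct points of $P\cap\frac1m\bZ^3$. By asymptotic Riemann--Roch and the assumption on $\vol(P)$, both $N_m$ and $\#(P\cap\frac1m\bZ^3)$ equal $\frac{56}{6}m^3+o(m^3)$. Thus the average omits only $o(m^3)$ points of $P\cap\frac1m\bZ^3$. As $P$ is bounded, $\nu(D_m)$ converges to the barycenter of $P$.
\end{proof}

\begin{cor}\label{cor:E}
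Every divisorial valuation $v$ on $Y$ satisfies
\begin{equation}\label{eq:first}
S_Y(v)\leq\frac{17}{14}A_Y(v)-\frac17v(\oS).
\end{equation}
\end{cor}

\begin{proof}
By Proposition \ref{prop:E}, it is enough to prove $v(E)\leq A_Y(v)-v(\oS)$ for all $v$, that is, that $(Y,E+\oS)$ is log canonical. Away from $E$ this holds because $\oS$ is smooth. Along $E$ it follows from inversion of adjunction once we know that the conic $\oS|_E$ is reduced, since a reduced conic has normal crossings.

We recall why this conic is reduced. In coordinates $[x,y,z,w]$ with $p=[0,0,0,1]$, the quartic $\pi(\oS)$ has equation $f_2w^2+f_3w+f_4=0$, where $f_i$ is a form of degree $i$ in $x,y,z$ and $f_2$ defines $\oS|_E$. Suppose that $f_2$ is the square of a linear form. The cubic $f_3$ has a zero on the corresponding line, so after a linear change of $x,y,z$ we have $f_2=x^2$ and $f_3(0,0,1)=0$. In the chart of $Y$ given by $[x,y,z,w]=[x'z,y'z,z,1]$, the equation of $\oS$ is
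\[
x'^2+zf_3(x',y',1)+z^2f_4(x',y',1)=0.
\]
It has no constant or linear term, which contradicts the smoothness of $\oS$.
\end{proof}

\section{The branch divisor}\label{sec:S}

We keep the notation of Section \ref{sec:E}. The inequality \eqref{eq:first} is too weak only when $v(\oS)$ is close to $A_Y(v)$. To handle such valuations we use a flag whose surface is $\oS$ itself.

\begin{prop}\label{prop:S}
Every divisorial valuation $v$ on $Y$ satisfies
\begin{equation}\label{eq:second}
S_Y(v)\leq7A_Y(v)-\frac{27}{4}v(\oS).
\end{equation}
\end{prop}

\begin{proof}
If $v(\oS)=0$, this follows from \eqref{eq:first}. Otherwise the center of $v$ lies in $\oS$, and we pick a closed point $q$ in it. Let $F:=\oS$, and let $C\subset\oS$ be cut out by a general member of $|L|$ through $q$. Since $L$ is very ample, $C$ is smooth at $q$, and it is smooth elsewhere by Bertini's theorem. It is connected because it is ample on $\oS$. Thus $q\in C\subset F$ is a flag, with $L\cdot C=2L^3=14$.

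Let $D\sim_{\bQ}-K_Y$ be effective, and decompose it as in \eqref{eq:nu}. Then $D''\sim_{\bQ}(2-2a-b)L|_{\oS}$, so
\[
c\leq D''\cdot C=14(2-2a-b).
\]
Hence $\nu(D)$ lies in the simplex with vertices $(0,0,0)$, $(1,0,0)$, $(0,2,0)$ and $(0,0,28)$. This simplex has volume $\frac{56}{6}$, so it is adapted. Its barycenter is $(\frac14,\frac12,7)$, and Lemma \ref{lem:flag} gives
\[
S_Y(v)\leq\frac14v(\oS)+7\bigl(A_Y(v)-v(\oS)\bigr),
\]
which is \eqref{eq:second}.
\end{proof}

\begin{cor}\label{cor:delta}
For every smooth $\oS\in|-K_Y|$ we have $\delta(Y,\frac12\oS)\geq\frac{32}{31}$.
\end{cor}

\begin{proof}
Multiplying \eqref{eq:first} by $7$ and adding \eqref{eq:second}, we get
\[
8S_Y(v)\leq\frac{31}{2}\Bigl(A_Y(v)-\frac12v(\oS)\Bigr)
\]
for every divisorial valuation $v$. Now apply \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We pass from the pair to its double cover as in \cite{Liu23}. A log Fano pair with $\delta>1$ is K-stable, and in particular K-polystable (\cite{FO18, BJ20}; see \cite[Section 2.2]{LZ22} for pairs). By Corollary \ref{cor:delta}, this applies to $(Y,\frac12\oS)$. If $(V,\Delta)\to(W,B)$ is a finite Galois morphism of log Fano pairs under which $K_W+B$ pulls back to $K_V+\Delta$, then one pair is K-polystable if and only if the other is (\cite[Theorem 1.2(2)]{LZ22}; see also \cite{Zhu21}). Since $K_X=\sigma^*(K_Y+\frac12\oS)$, the threefold $X$ is K-polystable. The group $\Aut(X)$ is finite by \cite[Lemma 12.4]{CPS19}, so every product test configuration of $X$ is trivial. Therefore $X$ is K-stable, and it has a K\"ahler--Einstein metric by \cite{CDS15, Tia15}.
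\end{proof}

\begin{rem}
Put $\tau:=v(\oS)/A_Y(v)\in[0,1]$. The ratio in \eqref{eq:delta} exceeds $1$ exactly when $S_Y(v)<(2-\tau)A_Y(v)$. The inequality \eqref{eq:first} gives this for $\tau<\frac{11}{12}$, and \eqref{eq:second} gives it for $\tau>\frac{20}{23}$. The proof works because these two ranges overlap. We do not claim that the constant $\frac{32}{31}$ is optimal.
\end{rem}

\end{document}
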